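\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}

\title{A first-moment construction of equivalent martingale measures for L\'evy-driven moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Basse-O'Connor, Nielsen and Pedersen on equivalent martingale measures for L\'evy-driven moving averages. A single linear inequality for a first moment treats bounded and unbounded jumps together, and no exponential moment criterion is used.

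The proof also gives more. It suffices that the driving process has jumps of both signs, the derivative of the kernel may be unbounded, and the moving average becomes a true martingale.
\end{abstract}

\section{Introduction and a main result}\label{sec:intro}

To remove the drift of a process by an equivalent change of measure, one writes down a stochastic exponential and then has to show that its mean is one. The problem matters in finance, where it is tied to absence of arbitrage \cite{DS}. For jump processes the standard sufficient conditions ask for exponential moments, see \cite{LM,SH}. The aim of this paper is to show that for L\'evy-driven moving averages a first moment is enough.

The framework is that of Basse-O'Connor, Nielsen and Pedersen \cite{BNP}. Let $L=(L_t)_{t\in\R}$ be a two-sided L\'evy process on $(\Omega,\F,\PP)$ with $L_0=0$, Gaussian component $c\ge 0$ and L\'evy measure $F$. Fix $T>0$, let $(\F_t)_{t\in[0,T]}$ be the usual augmentation of $\sigma(L_s:-\infty<s\le t)$, and put
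\begin{equation}\label{eq:MA}
X_t=\int_{-\infty}^t\varphi(t-s)\,dL_s,\qquad t\in[0,T].
\end{equation}
The kernel $\varphi:\R_+\to\R$ is such that the integral exists in the sense of \cite{RR}, and it is not almost everywhere zero. We identify kernels that agree almost everywhere, and use a c\`adl\`ag version of $X$ when there is one. An \emph{equivalent martingale measure} (EMM) is a probability measure $\Q\sim\PP$ under which $X$ is a local martingale. Consider the following conditions on the kernel and on the noise.
\begin{enumerate}
\item[(K)] $\varphi$ is absolutely continuous, $\varphi(0)\ne0$, and
\begin{equation}\label{eq:dens}
c\int_0^\infty\varphi'(t)^2\,dt+\int_0^\infty\!\!\int_\R |x\varphi'(t)|\wedge(x\varphi'(t))^2\,F(dx)\,dt<\infty .
\end{equation}
\item[(N)] $L$ has paths of locally unbounded variation, and either $\int_{|x|>1}x^2F(dx)<\infty$ or $x\mapsto F((-x,x)^c)$ is regularly varying at $\infty$ with index in $[-2,-1)$.
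\end{enumerate}
For Brownian $L$, Cheridito \cite[Theorem~4.5]{Ch} showed that an EMM exists exactly when (K) holds. The main theorem of \cite{BNP}, Theorem~1.2 there, is a counterpart with jumps.

\begin{theorem}[Basse-O'Connor, Nielsen and Pedersen]\label{thm:BNP}
Assume \textup{(N)}.
\begin{enumerate}[(a)]
\item If the support of $F$ is unbounded above and below, then $X$ admits an EMM if and only if \textup{(K)} holds.
\item If $F$ has bounded support and charges both half-lines,\footnote{In \cite{BNP} this is expressed by saying that the support lies in neither open half-line. The support is to be taken in $\R\setminus\{0\}$, as the standing assumption (2.1) of that paper shows.} then $X$ admits an EMM whenever \textup{(K)} holds and $\varphi'$ is bounded.
\end{enumerate}
\end{theorem}

We prove the following statement. It contains Theorem~\ref{thm:BNP}, because (N) implies $\E|L_1|<\infty$.

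\begin{theorem}\label{thm:main}
Suppose that $\E|L_1|<\infty$, $F((-\infty,0))>0$ and $F((0,\infty))>0$.
\begin{enumerate}[(i)]
\item If \textup{(K)} holds, then $X$ is a martingale under some probability measure equivalent to $\PP$.
\item If \textup{(N)} holds and $X$ admits an EMM, then \textup{(K)} holds.
\end{enumerate}
\end{theorem}

In particular, the characterization extends to bounded jumps. For the truncated stable measure below, $\int|xu|\wedge(xu)^2F(dx)$ is comparable to $|u|^\kappa\wedge u^2$, and we obtain:

\begin{corollary}
Let $c=0$ and $F(dx)=|x|^{-1-\kappa}\one_{[-1,1]}(x)\,dx$ with $\kappa\in(1,2)$. Then $X$ admits an EMM if and only if $\varphi$ is absolutely continuous, $\varphi(0)\neq0$ and $\int_0^\infty|\varphi'(t)|^\kappa\wedge\varphi'(t)^2\,dt<\infty$.
\end{corollary}

This applies to $\varphi(t)=e^{-\sqrt t}$, which Theorem~\ref{thm:BNP} does not cover.

The only earlier proof of Theorem~\ref{thm:BNP} that we know is the original one, which has a separate construction for each case. Case (a) rests on a lemma about conditional jump distributions and on a martingale indexed by the jump times. Case (b) rests on a localized form of the criterion of L\'epingle and M\'emin \cite{LM}. It is verified through tail estimates for infinitely divisible laws, which bound $\E\exp(\varepsilon|Y_t|\log(1+|Y_t|))$ for the drift $Y$ of $X$.

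Our proof of Theorem~\ref{thm:main} uses none of these. We take the density that \cite{BNP} uses in case (b), which cancels the drift by adding jumps of moderate size at a rate of order $|Y_t|$, and we cap that rate at level $n$. A jump at time $s$ changes $Y_t$ by at most a constant times $|\varphi'(t-s)|$. Hence the mean $m_n(t)$ of $|Y_t|$ under the capped measure satisfies
\[
m_n(t)\le C+C\int_0^t|\varphi'(t-s)|\,m_n(s)\,ds .
\]
This bounds $m_n$ uniformly in $n$, and dominated convergence removes the cap.

Both steps have precedents. Proving the martingale property by an estimate under approximating measures is the method of Klebaner and Liptser \cite{KL} and of Blanchet and Ruf \cite{BR}. The convolution inequality is the usual way to rule out explosion of a Hawkes process, see Delattre, Fournier and Hoffmann \cite{DFH}. Our contribution is to observe that the added jumps behave like such a process, and that a pathwise comparison of densities makes the first moment sufficient. Part (ii) involves no construction of a measure. For it we follow \cite{BNP} and quote the same description of semimartingale moving averages, due to Basse-O'Connor and Rosi\'nski \cite{BOR}. That result plays no role in part (i).

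Section~\ref{sec:further} states the theorem of \cite{BNP} on L\'evy processes with a general drift, which we also reprove, and the criterion behind both proofs. Section~\ref{sec:prel} collects the known facts that we use, and Section~\ref{sec:proofs} contains the proofs.

\section{Further main results}\label{sec:further}

In this section $(\F_t)_{t\in[0,T]}$ is any filtration satisfying the usual conditions, and $L$ is an integrable $(\F_t)$-L\'evy process with triplet $(c,F,b^h)$ relative to a truncation function $h$. Write $\xi=\E L_1$, let $\mu$ be the jump measure of $L$ on $(0,T]\times\R$, and let $\nu(dt,dx)=dt\,F(dx)$. We assume that $F$ charges both half-lines, and fix any $0<a<b$ with $F((a,b))>0$ and $F((-b,-a))>0$. Following \cite{BNP}, set
\begin{equation}\label{eq:Gamma}
\Gamma(y,x)=1+\Big(\frac{y^-x^+}{\sigma_+^2}+\frac{y^+x^-}{\sigma_-^2}\Big)\one_{(a,b)}(|x|),
\qquad \sigma_\pm^2=\int_{a<|x|<b}(x^\pm)^2F(dx).
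\end{equation}
The two properties of $\Gamma$ that matter are that, for some constant $C$,
\begin{equation}\label{eq:Gprop}
\int_\R x\,(\Gamma(y,x)-1)\,F(dx)=-y\qquad\text{and}\qquad 1\le\Gamma(y,x)\le1+C|y| .
\end{equation}

\begin{theorem}[{\cite[Theorem~2.1]{BNP}}]\label{thm:drift}
Let $X_t=L_t+\int_0^tY_s\,ds$, where $Y$ is predictable and $\int_0^T|Y_t|\,dt<\infty$ almost surely. Assume one of the following.
\begin{enumerate}
\item[\textup{(h1)}] The family $(Y_t)_{t\in[0,T]}$ is tight, and for some $K>0$ every $Y_t$ is infinitely divisible with L\'evy measure carried by $[-K,K]$.
\item[\textup{(h2)}] The support of $F$ is unbounded above and below.
\end{enumerate}
Then $X$ has an EMM of the form $d\Q=\mathscr E((\alpha-1)*(\mu-\nu))_T\,d\PP$ with $\alpha>0$ predictable, under which its differential characteristics are
\begin{equation}\label{eq:char}
\Big(c,\ \alpha(t,x)F(dx),\ b^h+Y_t+\int_\R(\alpha(t,x)-1)h(x)F(dx)\Big).
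\end{equation}
Under \textup{(h1)} one can take $\alpha(t,x)=\Gamma(Y_t+\xi,x)$. Under \textup{(h2)} one can arrange that $\alpha(t,x)=1$ for $|x|\le a$ and, with $h(x)=x\one_{[-a,a]}(x)$,
\begin{equation}\label{eq:h2}
\int_{|x|>a}\alpha(t,x)F(dx)=F([-a,a]^c),\qquad \int_{|x|>a}x\,\alpha(t,x)F(dx)=-(Y_t+b^h).
\end{equation}
\end{theorem}

Theorems~\ref{thm:main} and \ref{thm:drift} are deduced, independently of each other, from one criterion. Let $A\subseteq[-a,a]^c$ be a Borel set, so that $F(A)<\infty$. A \emph{tilt on $A$} is a predictable function $\alpha:\Omega\times[0,T]\times\R\to(0,\infty)$ such that $\alpha(t,x)=1$ for $x\notin A$ and
\[
\Lambda:=\int_0^T\!\!\int_A\alpha(t,x)\,F(dx)\,dt<\infty\quad\text{almost surely.}
\]

\begin{theorem}\label{thm:crit}
Let $\alpha$ be a tilt on $A$. For $n\ge1$ put $\alpha_n=\alpha\wedge n$, and let
\[
Z=\mathscr E((\alpha-1)*(\mu-\nu)),\qquad Z^n=\mathscr E((\alpha_n-1)*(\mu-\nu)).
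\]
Each $Z^n$ is a martingale. Let $\E_n$ denote expectation under $d\Q_n=Z^n_T\,d\PP$. If $\sup_n\E_n\Lambda<\infty$, then $Z$ is a martingale and $\E[Z_T\Lambda]<\infty$.
\end{theorem}

\begin{remark}
The criterion in \cite[Theorem~1]{BR} asks for tightness of the densities $Z^n_T$ under the measures $\Q_n$. Theorem~\ref{thm:crit} is a variant in which only the total jump intensity has to be controlled. We prove it directly.
\end{remark}

\section{Preliminaries}\label{sec:prel}

Our notation is that of \cite{JS}. Thus $H*\mu_t$ is the integral of $H$ against $\mu$ over $(0,t]\times\R$, and $\mathscr E$ is the stochastic exponential. For a tilt $\alpha$ on $A$, the local martingale $(\alpha-1)*(\mu-\nu)$ has finite variation, and the Dol\'eans-Dade formula \cite[I.4.61]{JS} reads
\begin{equation}\label{eq:Z}
Z_t=\exp\Big(F(A)t-\int_0^t\!\!\int_A\alpha(s,x)F(dx)\,ds\Big)\prod_{0<s\le t,\ \Delta L_s\in A}\alpha(s,\Delta L_s).
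\end{equation}
The product has finitely many factors. Since $Z$ is a positive local martingale, $\E Z_T\le1$, with equality exactly when $Z$ is a martingale.

Suppose that equality holds, and let $d\Q=Z_T\,d\PP$. Then $\Q\sim\PP$, and $\Q=\PP$ on $\F_0$. By Girsanov's theorem \cite[III.3.24]{JS}, the differential characteristics of $L$ under $\Q$ are given by \eqref{eq:char} without the term $Y_t$. Let $J=(x\one_A)*\mu$ be the sum of the jumps with size in $A$. Taking $h(x)=x\one_{[-a,a]}(x)$, we read off two facts.
\begin{enumerate}
\item[(G1)] The $\Q$-compensator of $\mu$ is $\alpha\nu$. In particular $\E_\Q[H*\mu_T]=\E_\Q[(H\alpha)*\nu_T]$ for predictable $H\ge0$.
\item[(G2)] The process $(L_t-J_t)_{t\in[0,T]}$ has the same deterministic characteristics under $\Q$ as under $\PP$. It therefore remains an $(\F_t)$-L\'evy process with the same law \cite[II.4.15]{JS}.
\end{enumerate}
Now write
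\begin{equation}\label{eq:M}
L_t-\xi t-\big(x(\alpha-1)\big)*\nu_t=\big[L_t-J_t-\E(L_t-J_t)\big]+\big[J_t-(x\one_A\alpha)*\nu_t\big].
\end{equation}
Applying (G2) to the first bracket and (G1) to the second gives a third fact.
\begin{enumerate}
\item[(G3)] The process \eqref{eq:M} is a $\Q$-local martingale if $(|x|\one_A\alpha)*\nu_T$ is almost surely finite, and a $\Q$-martingale if this variable is $\Q$-integrable.
\end{enumerate}

We turn to the moving average \eqref{eq:MA}, and extend $\varphi$ and $\varphi'$ by zero to $(-\infty,0)$. By \cite[Theorem~2.7]{RR}, the L\'evy measure of an integral $\int g\,dL$ is the image of $ds\,F(dx)$ under $(s,x)\mapsto xg(s)$, restricted to $\R\setminus\{0\}$. For Theorem~\ref{thm:main}(ii) we need the following result, in the form used in \cite{BNP}.

\begin{theorem}[{\cite[Corollary~4.8]{BOR}}]\label{thm:BOR}
If \textup{(N)} holds and the process \eqref{eq:MA} is an $(\F_t)$-semimartingale, then $\varphi$ is absolutely continuous and \eqref{eq:dens} holds.
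\end{theorem}

The time set in \cite{BOR} is $\R_+$. This makes no difference, since stationarity carries the semimartingale property from $[0,T]$ to every $[kT,(k+1)T]$.

The decomposition below is also known, cf.\ \cite{BNP,BOR}. We derive it in order to account for the mean of $L$, using the stochastic Fubini theorem of \cite[Section~3]{BB}, which we recall. Let $\tilde L_t=L_t-\xi t$ and
\[
\Phi(g)=\int_\R\Big(cg(s)^2+\int_\R|xg(s)|\wedge(xg(s))^2F(dx)\Big)ds.
\]
If $\Phi(g)<\infty$, then $\int g\,d\tilde L$ exists and is integrable. If $f$ is Borel on $[0,t]\times\R$ and $\sup_u\Phi(f(u,\cdot))<\infty$, then $u\mapsto\int f(u,s)\,d\tilde L_s$ has a measurable version, whose integral over $[0,t]$ equals $\int(\int_0^tf(u,s)\,du)\,d\tilde L_s$.

\begin{lemma}\label{lem:dec}
Suppose that $\E|L_1|<\infty$, $F\neq0$, and $\varphi$ is absolutely continuous and satisfies \eqref{eq:dens}. Then $Y_t=\int_{-\infty}^t\varphi'(t-s)\,d\tilde L_s$ is stationary and integrable, it has a predictable version, and
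\begin{equation}\label{eq:dec}
X_t=X_0+\varphi(0)\tilde L_t+\int_0^tY_u\,du,\qquad t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Take $f(u,s)=\varphi'(u-s)$ above. Then $Y$ is stationary, integrable and measurable, and
\[
\int_0^tY_u\,du=\int_\R\big(\varphi(t-s)-\varphi(-s)\big)\,d\tilde L_s-\varphi(0)\tilde L_t .
\]
As $Y_t$ is $\F_{t-}$-measurable, the predictable projection \cite[I.2.28]{JS} of $Y$ is a version of $Y$. It remains to replace $d\tilde L$ by $dL$. Since $F\ne0$, condition \eqref{eq:dens} gives $\varphi'\in L^1+L^2$, so $\varphi$ is uniformly continuous on $\R_+$, while the existence of $X_0$ gives $\int1\wedge\varphi^2<\infty$. Hence $\varphi$ vanishes at infinity. The integrals against $dL$ and $d\tilde L$ over $(-r,t]$ differ by $\xi\int_r^{r+t}\varphi(u)\,du$, which thus tends to $0$ as $r\to\infty$.
\end{proof}

\section{Proofs}\label{sec:proofs}

Below, $C$ denotes a finite constant that may change from line to line but never depends on $n$ or $t$.

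\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By \eqref{eq:Z}, $\sup_tZ^n_t\le e^{F(A)T}n^N$, where $N=\mu((0,T]\times A)$ is a Poisson variable. This bound is integrable, so the local martingale $Z^n$ is a martingale. Formula \eqref{eq:Z} also shows that, almost surely,
\[
Z^n_T\to Z_T\qquad\text{and}\qquad Z^n_T\le e^{F(A)T}\prod_{0<s\le T,\ \Delta L_s\in A}\alpha(s,\Delta L_s)=e^{\Lambda}Z_T .
\]
On $\{\Lambda\le k\}$ the convergence is thus dominated by $e^kZ_T$, and Markov's inequality gives
\[
1\ge\E Z_T\ge\E[Z_T\one_{\{\Lambda\le k\}}]=\lim_{n}\Q_n(\Lambda\le k)\ge1-\frac1k\sup_n\E_n\Lambda .
\]
Letting $k\to\infty$ yields $\E Z_T=1$. By Fatou's lemma, $\E[Z_T\Lambda]\le\sup_n\E_n\Lambda$.
\end{proof}

The next proof is not needed for Theorem~\ref{thm:main}, and a reader interested only in moving averages may skip it. Its tilts are those of \cite{BNP}. Under (h1) we combine Bennett's bound on the Laplace transform \cite{Be} with an entropy and Gronwall argument of the kind used by Yau \cite{Yau}.

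\begin{proof}[Proof of Theorem~\ref{thm:drift}]
By Theorem~\ref{thm:crit}, Girsanov's theorem and (G3), it suffices to find a tilt of the stated form such that
\begin{equation}\label{eq:goal}
\int_\R x(\alpha(t,x)-1)F(dx)=-(Y_t+\xi),\qquad (|x|\one_A\alpha)*\nu_T<\infty,\qquad\sup_n\E_n\Lambda<\infty .
\end{equation}

\emph{Case (h2).} Let $A=[-a,a]^c$ and $\pi=F(\cdot\cap A)/F(A)$. For $\zeta\in\R$ the numbers $p=\int(x-\zeta)^+\pi(dx)$ and $q=\int(x-\zeta)^-\pi(dx)$ are finite and positive. The function
\[
f_\zeta(x)=\frac{q\one_{\{x\ge\zeta\}}+p\one_{\{x<\zeta\}}}{q\,\pi([\zeta,\infty))+p\,\pi((-\infty,\zeta))}
\]
is positive and Borel in $(\zeta,x)$. It satisfies $\int f_\zeta\,d\pi=1$ and $\int(x-\zeta)f_\zeta\,d\pi=0$. Its denominator is at least $p\wedge q$, so $\int|x-\zeta|f_\zeta\,d\pi\le2(p\vee q)\le C(1+|\zeta|)$. For $x\in A$ put $\alpha(t,x)=f_{\zeta_t}(x)$ with $\zeta_t=-(Y_t+b^h)/F(A)$. Then \eqref{eq:h2} holds. The first condition in \eqref{eq:goal} follows from $\xi=b^h+\int_Ax\,F(dx)$, and the second from $\int_0^T|\zeta_t|\,dt<\infty$. The third is trivial, as $\Lambda=F(A)T$.

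\emph{Case (h1).} Let $A=\{a<|x|<b\}$ and $\alpha(t,x)=\Gamma(Y_t+\xi,x)$. By \eqref{eq:Gprop}, only the third condition in \eqref{eq:goal} needs proof. Put $R_t=2+|Y_t|$, $U_t=R_t\log R_t$ and $\varepsilon=1/(2K)$. We first show that
\begin{equation}\label{eq:exp}
\sup_{t\in[0,T]}\E e^{\varepsilon U_t}<\infty .
\end{equation}
Let $v_t$ be the variance of $Y_t$. By tightness there is $\theta\in(0,1/K]$ with $|\E e^{i\theta Y_t}|\ge1/2$ for all $t$. Since $1-\cos z\ge z^2/4$ on $[-1,1]$, the L\'evy--Khintchine formula gives $|\E e^{i\theta Y_t}|\le e^{-\theta^2v_t/4}$. So $v_t$ is bounded, and then $\E Y_t$ is bounded by tightness and Chebyshev's inequality. For $u\ge0$ and $|x|\le K$, the power series gives $e^{ux}-1-ux\le x^2K^{-2}e^{Ku}$ and $u^2/2\le K^{-2}e^{Ku}$. By the L\'evy--Khintchine formula for real exponents \cite[Theorem~25.17]{Sato},
\[
\log\E e^{\pm uY_t}\le u|\E Y_t|+v_tK^{-2}e^{Ku},\qquad\text{whence}\qquad \E e^{uR_t}\le\exp(Ce^{Ku}).
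\]
Choosing $u=K^{-1}\log r$ yields $\PP(R_t\ge r)\le\exp(Cr-K^{-1}r\log r)$ for $r\ge1$. Summing over the events $\{r\le R_t<r+1\}$, $r=2,3,\dots$, proves \eqref{eq:exp}.

Since $\alpha_n\ge1$, formula \eqref{eq:Z} gives $\log Z^n_t\le(\log\alpha_n)*\mu_t$. Apply Young's inequality $zw\le e^w+z\log z$ with $z=Z^n_t$ and $w=\varepsilon U_t$, and then (G1), to get
\[
\varepsilon\,\E_nU_t\le\E e^{\varepsilon U_t}+\E_n\log Z^n_t\le C+\E_n\big[(\alpha_n\log\alpha_n)*\nu_t\big].
\]
As $\alpha_n\le n$, the function $t\mapsto\E_nU_t$ is bounded. As $\alpha_n\log\alpha_n\le CU\one_A$ by \eqref{eq:Gprop}, it satisfies $\E_nU_t\le C+C\int_0^t\E_nU_s\,ds$. Gronwall's lemma bounds it uniformly in $n$ and $t$. This suffices, because $\Lambda\le C\int_0^TU_t\,dt$.
\end{proof}

We come to the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Dividing $X$ by $\varphi(0)$, we may assume that $\varphi(0)=1$. Let $Y$ be as in Lemma~\ref{lem:dec}, let $A=\{a<|x|<b\}$, and put $\alpha(t,x)=\Gamma(Y_t,x)$. By \eqref{eq:Gprop}, $\Lambda\le C\int_0^T(1+|Y_t|)\,dt$, so $\alpha$ is a tilt on $A$. To apply Theorem~\ref{thm:crit} we only have to bound $m_n(t)=\E_n|Y_t|$ uniformly in $n$ and $t$.

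Separate from $Y_t$ the contribution of the tilted jumps $J=(x\one_A)*\mu$:
\[
Y_t=V_t+\int_0^t\varphi'(t-s)\,dJ_s,\qquad
V_t=\int_{-\infty}^0\varphi'(t-s)\,d\tilde L_s+\int_0^t\varphi'(t-s)\,d(\tilde L-J)_s .
\]
Up to a null set, $V_t$ is measurable with respect to $\F_0\vee\sigma(L_s-J_s:0\le s\le T)$. By (G2), these two $\sigma$-fields are independent under both $\PP$ and $\Q_n$, and the two measures agree on each of them. Hence
\[
\E_n|V_t|=\E|V_t|\le\E|Y_0|+bF(A)\int_0^T|\varphi'(s)|\,ds<\infty .
\]
Using (G1) for the other term, we get
\[
m_n(t)\le C+b\int_0^t|\varphi'(t-s)|\;\E_n\Big[\int_A\alpha_n(s,x)F(dx)\Big]ds .
\]
Since $\alpha_n\le n$, each $m_n$ is bounded on $[0,T]$. Since $\alpha_n(s,x)\le1+C|Y_s|$, there is a constant $C_0$, independent of $n$, such that
\[
m_n(t)\le C_0+C_0\int_0^t|\varphi'(t-s)|\,m_n(s)\,ds,\qquad t\in[0,T].
\]
Choose $\gamma>0$ with $C_0\int_0^Te^{-\gamma s}|\varphi'(s)|\,ds\le1/2$. The finite number $S_n=\sup_te^{-\gamma t}m_n(t)$ then satisfies $S_n\le C_0+S_n/2$. Therefore $m_n(t)\le2C_0e^{\gamma T}$, as required.

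By Theorem~\ref{thm:crit}, $d\Q=Z_T\,d\PP$ defines a probability measure equivalent to $\PP$, and $\E_\Q\Lambda<\infty$. By \eqref{eq:Gprop} and \eqref{eq:dec}, the process \eqref{eq:M} is $X-X_0$. As $(|x|\one_A\alpha)*\nu_T\le b\Lambda$, it is a $\Q$-martingale by (G3). To make $X_0$ integrable as well, multiply $\Q$ by $e^{-|X_0|}$ and normalize. This factor is positive, bounded and $\F_0$-measurable, so it preserves equivalence and martingales.

\smallskip
(ii) If $X$ admits an EMM, it is a semimartingale under $\PP$. By Theorem~\ref{thm:BOR}, $\varphi$ is absolutely continuous and satisfies \eqref{eq:dens}. Suppose that $\varphi(0)=0$. By \eqref{eq:dec}, $X-X_0$ is then continuous and of finite variation. It is a local martingale under the EMM, so it vanishes. In particular the L\'evy measure of $X_T-X_0=\int(\varphi(T-s)-\varphi(-s))\,dL_s$ is zero. Since $F\ne0$, this forces $\varphi(u+T)=\varphi(u)$ for almost every $u\in\R$. But $\varphi=0$ on $(-\infty,0)$, so $\varphi=0$ almost everywhere, which was excluded.
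\end{proof}

\begin{remark}
Part (i) of Theorem~\ref{thm:main} can fail if all jumps have the same sign. Let $L$ be a Poisson process and $\varphi(t)=(1+2t)e^{-t}$. This kernel satisfies (K) and is increasing on $[0,1/2]$. The contribution to $X$ of the jumps before time $0$ is continuously differentiable, and with positive probability its derivative at $0$ is positive. So for some $0<\delta\le T\wedge\frac12$ it is strictly increasing on $[0,\delta]$ on an event $B\in\F_0$ with $\PP(B)>0$. Later jumps add functions that are nondecreasing on $[0,\delta]$. Hence $\one_B(X_{t\wedge\delta}-X_0)$ is nonnegative, starts at zero and is not identically zero. It cannot be a local martingale under an equivalent measure.
\end{remark}

\end{document}
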